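\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[The orbit problem for geometric monodromy groups]{The orbit problem for geometric monodromy groups is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

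\begin{document}

\begin{abstract}
Monodromy groups of families of algebraic varieties are among the oldest examples of integer matrix groups, but little is known about which questions on them admit an algorithm. Grunewald and Segal (1980) solved the orbit problem for arithmetic groups. The problem is undecidable for some finitely generated matrix groups, and we show that this happens for groups that come from geometry. We give an explicit family of abelian varieties over $\mathbb P^1\setminus\{0,1,\infty\}$, defined over $\Q$, for which no algorithm decides whether two classes in the second integral cohomology of a fibre lie in the same monodromy orbit. There are also such families over complete curves. It follows that, for a fixed Picard--Fuchs equation, it can be undecidable whether one period is an analytic continuation of another. The proof combines Conway's arithmetic encoding of counter machines with the monodromy of the Legendre family.
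\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A smooth projective family of complex varieties over a smooth connected algebraic base $B$ determines an action of $\pi_1(B)$ on the integral cohomology of a fibre. The resulting matrix groups are the \emph{geometric monodromy groups}. Their orbits have a classical meaning: two classes lie in the same orbit when one can be carried to the other by moving the fibre around a loop, and the corresponding periods are then branches of one analytic function. This leads to the \emph{orbit problem}: given two classes, decide whether some element of the monodromy group takes the first to the second.

Griffiths and Schmid \cite{GrSc} asked whether geometric monodromy groups are always arithmetic. A positive answer would have solved the orbit problem, by the theorem of Grunewald and Segal \cite{GS}. The answer is negative, and the exceptions are now called \emph{thin}. Thin monodromy groups were found by Deligne and Mostow \cite{DM}, Nori \cite{Nori}, Brav and Thomas \cite{BT}, and Fuchs, Meiri and Sarnak \cite{FMS}, among others. Algorithms for arithmetic and Zariski dense groups, including their orbit and stabiliser problems, have since been developed and applied to monodromy groups; see \cite{DFH} and the survey \cite{DF}.

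For arbitrary finitely generated matrix groups the basic problems are undecidable. Mihailova \cite{Mi} proved this for membership, and Bogopolski, Martino and Ventura \cite{BMV} used her construction to obtain subgroups of $\GL_4(\Z)$ with undecidable orbit problem. In his survey of thin groups, Sarnak \cite[Section 3]{Sarnak} warns that the subject lies close to such problems. However, these examples are made by prescribing generating matrices, and monodromy matrices cannot be prescribed. Indeed, by a theorem of Deligne \cite{DelFin}, only finitely many rational local systems of a given rank on a given base underlie polarisable integral variations of Hodge structure. To our knowledge it has remained open whether the orbit problem can be undecidable for a geometric monodromy group. The closest earlier result we know is that of Nori \cite{Nori}, whose monodromy groups lie in products of copies of $\SL_2$ and are not finitely presented.

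We show that it can, already for products of elliptic curves over the thrice-punctured line. Let $U=\mathbb P^1\setminus\{0,1,\infty\}$, and for $s\in U$ let $E_s$ be the Legendre curve $y^2=u(u-1)(u-s)$. For $K\geq 1$ consider the family $A_K\to U$ with fibres
\[
A_{K,x}=E_{1/2}\times\prod_{d=1}^{K}\ \prod_{s^d=x}E_s .
\]
It is an abelian scheme defined over $\Q$. Put $V_K=H^2(A_{K,1/2};\Z)$, and let $\Gamma_K\leq\GL(V_K)$ be the monodromy group.

\begin{theorem}[Orbits of monodromy groups]\label{thm:main}
Let $S\subseteq\N$ be recursively enumerable. For all sufficiently large $K$ there are a class $v\in V_K$ and a computable sequence $w_0,w_1,\ldots$ in $V_K$ such that
\[ w_k\in\Gamma_Kv\iff k\in S .\]
In particular, the orbit problem for $\Gamma_K$ on $V_K$ is undecidable for all sufficiently large $K$.
\end{theorem}

Decidability is meant in the following standard sense, in which the group is fixed.

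\begin{definition}
Let $V$ be a finitely generated abelian group and $\Gamma$ a finitely generated group of automorphisms of $V$. The \emph{orbit problem} for $\Gamma$ on $V$ has as input $v,w\in V$, written in terms of fixed generators of $V$, and asks whether $w\in\Gamma v$.
\end{definition}

The positive instances can always be enumerated. Taking for $S$ the halting set, we see that the orbit problem for $\Gamma_K$ is complete for the recursively enumerable sets. The degenerate fibres over $0,1,\infty$ are not the cause of this.

\begin{theorem}[Complete base]\label{thm:complete}
There is an abelian scheme over a smooth projective complex curve whose monodromy group has undecidable orbit problem on the second integral cohomology of a fibre.
\end{theorem}

We record some consequences.

\begin{corollary}\label{cor:main}
The following statements hold.
\begin{enumerate}
\item\label{cor-ode} There are a Picard--Fuchs operator $\mathcal L\in\Q(x)[d/dx]$ and a basis $y_1,\dots,y_R$ of its local solutions, consisting of periods, such that no algorithm decides whether one given integer combination of the $y_i$ is an analytic continuation of another.
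\item\label{cor-surf} There is a smooth projective family of surfaces, over a Zariski open subset of the line, whose monodromy group has undecidable orbit problem on $H^2$.
\item\label{cor-local} For all sufficiently large $K$ there are $v,w\in V_K$ with $w\notin\Gamma_Kv$, although $w\in\Gamma_Kv+mV_K$ for every $m\geq1$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rmk:free}
The group $\Gamma_K$ is free of rank two, and membership in $\Gamma_K$ is decidable. On the other hand, the stabiliser of the class $v$ that we construct is not finitely generated. Both facts are verified in Section~\ref{sec:main}.
\end{remark}

The idea of the proof is as follows. A loop in $U$ with winding number zero about $0$ lifts, by the logarithm, to a loop in $\C\setminus\Z$. Its winding numbers about the integers form a finitely supported function on $\Z$, which we use as an unbounded memory. An elliptic curve $E_s$ with $s^d=x$ degenerates only at the integers in one residue class modulo $d$. Since the monodromy of the Legendre family is faithful, this curve reads the memory along one arithmetic progression. Finally, a suitable class in $H^1(E_s)\otimes H^1(E_{s'})$ is fixed exactly when the two curves have the same monodromy, and this forces the contents of two progressions to agree. Finitely many conditions of this kind make the support of the function closed under the steps of a counter machine. As the support is finite, the machine must halt.

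The encoding of machines by maps between progressions is due to Conway \cite{Conway}. Finitely supported functions have been used to store computations in wreath products, for instance in \cite{LSZ}; see also \cite{Dong} for undecidable systems of equations in abelian-by-cyclic groups. The homomorphisms that read the memory are virtual endomorphisms in the sense of \cite{Nek}. What is new here is that these ingredients can be realised, and compared with one another, inside the cohomology of one algebraic family.

\subsection*{Outline}
Section~\ref{sec:prelim} computes the monodromy of $A_K$. Section~\ref{sec:systems} encodes counter machines by systems of progressions, and Section~\ref{sec:equations} converts such a system into equations for a loop. The theorems and the corollary are proved in Section~\ref{sec:main}.

\subsection*{Notation}
Paths are composed from left to right. A loop acts on cohomology by parallel transport along its inverse, so that monodromy is a left action. The upper half-plane is $\HH$, and $\Z_2$ denotes $\Z/2\Z$. A \emph{progression} is a pair of integers $P=(d,r)$ with $0\leq r<d$. We call $d$ its \emph{modulus} and write
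\[P(n)=r+dn\quad(n\in\Z),\qquad \alpha_P(z)=\frac{z-r}{d}\quad(z\in\C).\]

\section{Monodromy of the Legendre family}\label{sec:prelim}

\subsection*{Loops in the thrice-punctured line}
Let $F=\pi_1(U,1/2)$, let $e\colon F\to\Z$ be the winding number about $0$, and let $N=\ker e$. The covering of $U$ that corresponds to $N$ is
\[\C\setminus\Z\longrightarrow U,\qquad z\longmapsto\exp(2\pi iz).\]
As base point we take $z_0=i\log 2/(2\pi)\in\HH$. For $n\in\Z$, let $b_n$ be the loop that runs inside $\HH$ from $z_0$ to a point near $n$, goes once anticlockwise around a small circle centred at $n$, and returns the same way. The group $N=\pi_1(\C\setminus\Z,z_0)$ is free on the $b_n$. If $a\in F$ is the image of the segment from $z_0$ to $z_0+1$, then $F$ is free on $a$ and $b_0$, and $b_n=a^nb_0a^{-n}$.

Put $\Lambda=H^1(E_{1/2};\Z)\cong\Z^2$, and let $\rho\colon F\to\SL(\Lambda)$ be the monodromy representation of the Legendre family. The next fact is classical: modulo $\pm1$, the map $\rho$ is an isomorphism onto the principal congruence subgroup of level two.

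\begin{lemma}[See {\cite[Section 1.1]{CMP}}]\label{lem:faithful}
The homomorphism $\rho$ is injective, and its image has finite index in $\SL(\Lambda)$.
\end{lemma}

The cup product $\langle\,,\rangle$ on $\Lambda$ is unimodular and alternating. We use it to identify $\Lambda\otimes\Lambda$ with $\End(\Lambda)$, by sending $y\otimes y'$ to the map $y''\mapsto\langle y',y''\rangle y$. Under this identification,
\begin{equation}\label{eq:tensor}
(g\otimes h)X=gXh^{-1}\qquad\text{for } g,h\in\SL(\Lambda),\ X\in\End(\Lambda).
\end{equation}

\subsection*{Extracting roots}
Let $U_d=\{s\in\C\mid s\neq0,\ s^d\neq1\}\subseteq U$. The map $s\mapsto s^d$ is a finite \'etale covering $U_d\to U$. Let $J_d\to U$ be the Weil restriction of the Legendre family along this covering. It is an abelian scheme defined over $\Q$, its fibre over $x$ is $\prod_{s^d=x}E_s$, and
\[A_K=E_{1/2}\times J_1\times\dots\times J_K,\]
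where the first factor is constant.

Let $P=(d,r)$ be a progression. The map $\alpha_P$ sends $\HH$ to $\HH$ and $\C\setminus\Z$ into $\C\setminus\Z$. The $d$-th roots of $1/2$ are the numbers $s_P=\exp(2\pi i\alpha_P(z_0))$, as $r$ varies. Let $\sigma_P$ be the path in $U$ from $1/2$ to $s_P$ that is the image of the segment from $z_0$ to $\alpha_P(z_0)$.

Let $\gamma$ be a loop in $U$ at $1/2$, and let $\tilde\gamma$ be its lift to $\C\setminus\Z$ starting at $z_0$. The lift of $\gamma$ to $U_d$ starting at $s_P$ is
\[\gamma_P=\exp(2\pi i\,\alpha_P(\tilde\gamma)).\]
It ends at $s_P\exp(2\pi i\,e(\gamma)/d)$, so it is closed if and only if $d\mid e(\gamma)$. We can therefore define a homomorphism
\[\theta_P\colon e^{-1}(d\Z)\longrightarrow F,\qquad \theta_P(\gamma)=\sigma_P\,\gamma_P\,\sigma_P^{-1},\]
where $\gamma_P$ is now regarded as a loop in $U$.

\begin{lemma}\label{lem:theta}
We have $e(\theta_P(\gamma))=e(\gamma)/d$. Moreover, for $c\in\Z$,
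\[\theta_P(b_c)=\begin{cases} b_n&\text{if }c=P(n),\\ 1&\text{if }c\notin P(\Z).\end{cases}\]
\end{lemma}

\begin{proof}
The endpoints of $\alpha_P(\tilde\gamma)$ differ by $e(\gamma)/d$, which gives the first claim. The lift of $\theta_P(b_c)$ to $\C\setminus\Z$ runs inside $\HH$ from $z_0$ to a point near $\alpha_P(c)$, encircles $\alpha_P(c)$, and returns the same way. If $c=P(n)$ then $\alpha_P(c)=n$, and this loop is $b_n$ because $\HH$ is simply connected. Otherwise $\alpha_P(c)$ is not an integer, and the small circle bounds a disc in $\C\setminus\Z$.
\end{proof}

Write $\Lambda_P=H^1(E_{s_P};\Z)$, and identify $\Lambda_P$ with $\Lambda$ by parallel transport along $\sigma_P$. Write $\Lambda_*$ for the copy of $\Lambda$ that comes from the constant factor of $A_K$. Then $H^1(A_{K,1/2};\Z)$ is the direct sum of $\Lambda_*$ and the $\Lambda_P$ with $P$ of modulus at most $K$.

\begin{lemma}\label{lem:action}
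An element $\gamma\in F$ acts trivially on $\Lambda_*$ and permutes the summands $\Lambda_P$ of each modulus $d$. It preserves such a summand if and only if $d\mid e(\gamma)$, and in that case it acts on $\Lambda_P$ as $\rho(\theta_P(\gamma))$.
\end{lemma}

\begin{proof}
Parallel transport along $\gamma$ in the family $J_d$ restricts, on $\Lambda_P$, to parallel transport along $\gamma_P$ in the Legendre family. The claims now follow from the definition of $\theta_P$.
\end{proof}

\section{Systems of progressions}\label{sec:systems}

\begin{definition}\label{def:system}
A \emph{rule} is an unordered pair $\{P,Q\}$ of progressions with different moduli. A \emph{system} consists of a finite set of rules and a progression $P_0$, called the \emph{input}. The \emph{graph} of the system has vertex set $\Z$ and an edge between $P(n)$ and $Q(n)$ for every rule $\{P,Q\}$ and every $n\in\Z$. The system \emph{accepts} $n\in\Z$ if the connected component of $P_0(n)$ is finite and contains no other element of $P_0(\Z)$.
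\end{definition}

\begin{example}\label{eg:system}
Take the input $P_0=(4,2)$ and the single rule $\{(2,0),(4,1)\}$, which joins $2n$ to $4n+1$. The component of $P_0(0)=2$ is $\{2,5\}$, so $0$ is accepted. Now add the rule $\{(3,2),(6,5)\}$, which joins $c$ to $2c+1$ whenever $c\equiv2\pmod 3$. The component then contains $2,5,11,23,\ldots$, so $0$ is no longer accepted.
\end{example}

\subsection*{Counter machines}
A \emph{counter machine} has finitely many registers, which hold non-negative integers, and finitely many states. State $1$ is initial, and one state is the halting state. Every other state $q$ carries exactly one instruction, of one of the following two types:
\begin{enumerate}
\item[(I)] add one to register $j$ and go to state $q'$;
\item[(D)] if register $j$ is positive, subtract one from it and go to state $q'$; otherwise go to state $q''$.
\end{enumerate}
On input $k$, the machine starts in state $1$ with $k$ in register $1$ and zero in all other registers. Counter machines compute all partial recursive functions \cite{Minsky}. Applying this to the identity function restricted to $S$ gives the following.

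\begin{lemma}[{\cite[Chapter 11]{Minsky}}]\label{lem:minsky}
For every recursively enumerable $S\subseteq\N$ there is a counter machine that halts on input $k$ if and only if $k\in S$, and that then has $k$ in a designated output register.
\end{lemma}

The next proposition is a variant of Conway's encoding \cite{Conway}. Since our graphs are undirected, we have to control the predecessors of a configuration as well as its successors. For this purpose we add a clock.

\begin{proposition}\label{prop:system}
For every recursively enumerable $S\subseteq\N$ there are a system and a computable sequence of integers $n_0,n_1,\ldots$ such that the system accepts $n_k$ if and only if $k\in S$. Moreover, infinitely many integers lie in none of the progressions of the system.
\end{proposition}

\begin{proof}
Take the machine of Lemma~\ref{lem:minsky}. Choose distinct primes: a prime $u_q$ for each state $q$, a prime $p_j$ for each register $j\neq1$, and a further prime $t$. Let $D$ be their product, and choose a prime $p_1\equiv1\pmod D$. A \emph{code} is an integer of the form
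\[u_q\,t^{\tau}\prod_j p_j^{c_j}\qquad(\tau,c_j\geq0).\]
It represents the configuration with state $q$ and register contents $c_j$, at time $\tau$. If $q$ is not the halting state, the \emph{successor} of this code represents the next configuration, at time $\tau+1$.

For a state $q$ with an instruction of type (I) we take the rule
\[P=(u_q,0),\qquad Q=(tu_{q'}p_j,0).\]
For a state $q$ with an instruction of type (D) we take the rules
\begin{align*}
P&=(u_qp_j,0),& Q&=(tu_{q'},0),\\
P&=(u_qp_j,u_q\ell),& Q&=(tu_{q''}p_j,tu_{q''}\ell)\qquad(1\leq\ell<p_j).
\end{align*}
In each rule the prime $t$ divides exactly one of the two moduli, so the moduli differ. The input is $P_0=(D,u_1)$. Each progression consists of multiples of some $u_q$, which proves the last assertion.

We claim that an edge with one endpoint a code joins a code to its successor, and that every code is joined to its successor if it has one. In each rule we have $Q(n)=\lambda P(n)$, where $\lambda$ is one of
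\[tu_{q'}p_j/u_q,\qquad tu_{q'}/(u_qp_j),\qquad tu_{q''}/u_q.\]
By inspection, a code lies in $P(\Z)$ for some rule exactly when it has a successor, and multiplication by the corresponding $\lambda$ produces that successor. Suppose instead that $Q(n)$ is a code. Then $P(n)=Q(n)/\lambda$ is a positive integer composed of the chosen primes, and the exponents of the state primes in it still sum to one. So $P(n)$ is a code too, and the claim follows.

A code has at most one successor. Hence the component of a code consists of codes, and two codes lie in the same component if and only if their sequences of iterated successors meet.

Put $x_k=u_1p_1^k$. This code represents the initial configuration on input $k$, at time zero. It is congruent to $u_1$ modulo $D$, so $x_k=P_0(n_k)$ with $n_k=u_1(p_1^k-1)/D$. Conversely, a code in $P_0(\Z)$ is divisible by no prime factor of $D$ other than $u_1$, so it is one of the $x_k$.

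If $k\notin S$, the iterated successors of $x_k$ have different times and form an infinite set. So $n_k$ is not accepted.

If $k\in S$, the iterated successors of $x_k$ end at a halting code $y$, with time $T$ say. The component of $x_k$ consists of the codes that lead to $y$. They do so in at most $T$ steps, because times are non-negative. Every vertex has finitely many neighbours, so the component is finite. If it contains $x_{k'}$, then the output register of $y$ holds both $k$ and $k'$, so $k'=k$. Thus $n_k$ is accepted.
\end{proof}

\section{Equations for loops}\label{sec:equations}

Fix a system with input $P_0$. We first describe acceptance by linear equations. Let $\delta_n\colon\Z\to\Z_2$ be the indicator function of $\{n\}$.

\begin{lemma}\label{lem:functions}
Suppose that $f\colon\Z\to\Z_2$ has finite support, that $f\circ P_0=\delta_n$, and that $f\circ P=f\circ Q$ for every rule $\{P,Q\}$. Then the system accepts $n$.
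\end{lemma}

\begin{proof}
The function $f$ is constant on the components of the graph, so it equals $1$ on the component of $P_0(n)$. This component is therefore finite. It contains no other point of $P_0(\Z)$, since $f$ vanishes at those points.
\end{proof}

The key point is that these abelian equations can be solved in the free group $N$ whenever they can be solved at all. The reason is that every progression is an increasing function.

\begin{proposition}[Acceptance by a loop]\label{prop:loop}
The system accepts $n$ if and only if there is $\gamma\in N$ such that
\begin{equation}\label{eq:loop}
\theta_{P_0}(\gamma)=b_n\qquad\text{and}\qquad\theta_P(\gamma)=\theta_Q(\gamma)\ \text{ for every rule }\{P,Q\}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $n$ is accepted, and let $C=\{c_1<\dots<c_l\}$ be the component of $P_0(n)$. Put
\begin{equation}\label{eq:gamma}
\gamma=b_{c_1}b_{c_2}\cdots b_{c_l}.
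\end{equation}
By Lemma~\ref{lem:theta}, for any progression $P$ the element $\theta_P(\gamma)$ is the product of the $b_m$ with $P(m)\in C$, taken in increasing order of $m$. For $P=P_0$ this product is $b_n$. If $\{P,Q\}$ is a rule, then $P(m)\in C$ if and only if $Q(m)\in C$, so the products for $P$ and $Q$ agree.

Conversely, for $\gamma\in N$ let $f_\gamma(c)\in\Z_2$ be the exponent sum of $b_c$ in $\gamma$, reduced modulo two. The function $f_\gamma$ has finite support, and Lemma~\ref{lem:theta} gives $f_{\theta_P(\gamma)}=f_\gamma\circ P$. If $\gamma$ satisfies~\eqref{eq:loop}, then $f_\gamma$ satisfies the hypotheses of Lemma~\ref{lem:functions}.
\end{proof}

For the first system of Example~\ref{eg:system}, the loop is $\gamma=b_2b_5$. We have $\theta_{(4,2)}(\gamma)=b_0$ and $\theta_{(2,0)}(\gamma)=\theta_{(4,1)}(\gamma)=b_1$.

\section{Proof of the main theorems}\label{sec:main}

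It remains to express the equations~\eqref{eq:loop} as a single equation between cohomology classes. Fix a system, and let $K$ be at least as large as all its moduli. In each rule $\{P,Q\}$, let $P$ denote the progression of smaller modulus. By the K\"unneth formula, the groups
\[\Lambda_{P_0}\otimes\Lambda_*\qquad\text{and}\qquad\Lambda_P\otimes\Lambda_Q\quad(\{P,Q\}\text{ a rule})\]
are distinct summands in a direct sum decomposition of $V_K$. Each of them is identified with $\End(\Lambda)$. For $\beta\in N$, let $w(\beta)\in V_K$ be the class with component $\rho(\beta)$ in $\Lambda_{P_0}\otimes\Lambda_*$, the identity matrix $I$ in $\Lambda_P\otimes\Lambda_Q$ for each rule, and zero in all other summands. Put $v=w(1)$.

\begin{proposition}\label{prop:checklist}
Let $\gamma\in F$ and $\beta\in N$. Then $\gamma v=w(\beta)$ if and only if the following conditions hold:
\begin{enumerate}
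\item\label{c1} $\gamma\in N$;
\item\label{c2} $\theta_{P_0}(\gamma)=\beta$;
\item\label{c3} $\theta_P(\gamma)=\theta_Q(\gamma)$ for every rule $\{P,Q\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $\gamma\in N$. By Lemma~\ref{lem:action}, $\gamma$ preserves every $\Lambda_P$. By~\eqref{eq:tensor}, the non-zero components of $\gamma v$ are
\[\rho(\theta_{P_0}(\gamma))\in\Lambda_{P_0}\otimes\Lambda_*\qquad\text{and}\qquad\rho(\theta_P(\gamma))\,\rho(\theta_Q(\gamma))^{-1}\in\Lambda_P\otimes\Lambda_Q.\]
Since $\rho$ is injective, $\gamma v=w(\beta)$ is equivalent to (\ref{c2}) and (\ref{c3}).

It remains to show that $\gamma v=w(\beta)$ implies (\ref{c1}). Let $d$ be the modulus of $P_0$. The element $\gamma$ permutes the K\"unneth summands, and it permutes among themselves the summands $\Lambda_R\otimes\Lambda_*$ with $R$ of modulus $d$. Among the latter, both $v$ and $w(\beta)$ have a non-zero component only for $R=P_0$. So $\gamma$ preserves $\Lambda_{P_0}$. Lemma~\ref{lem:action} now gives $d\mid e(\gamma)$ and $\rho(\theta_{P_0}(\gamma))=\rho(\beta)$. Hence $\theta_{P_0}(\gamma)=\beta$, and Lemma~\ref{lem:theta} gives $e(\gamma)=d\,e(\beta)=0$.
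\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the system and the sequence $n_k$ of Proposition~\ref{prop:system}, and let $K$ be at least as large as all the moduli. Put $w_k=w(b_{n_k})$. This sequence is computable, because $\rho(b_n)=\rho(a)^n\rho(b_0)\rho(a)^{-n}$. By Propositions~\ref{prop:checklist} and~\ref{prop:loop}, we have $w_k\in\Gamma_Kv$ if and only if the system accepts $n_k$, that is, if and only if $k\in S$. For the last assertion, choose $S$ to be non-recursive.
\end{proof}

We now justify Remark~\ref{rmk:free}. On the summand $\Lambda_{(1,0)}\otimes\Lambda_*=\End(\Lambda)$, an element $\gamma\in F$ acts as left multiplication by $\rho(\gamma)$. Hence $F\to\Gamma_K$ is an isomorphism. To test whether $g\in\GL(V_K)$ belongs to $\Gamma_K$, apply $g$ to the element $I$ of this summand and test whether the result lies in $\rho(F)$; this is possible because $\rho(F)$ has finite index in $\SL(\Lambda)$. If it does, find the unique $\gamma$ that gives this result, and compare its action with $g$.

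By Proposition~\ref{prop:checklist}, the stabiliser of $v$ lies in $N$. It contains $b_c$ for each of the infinitely many $c$ that lie in no progression of the system. A finitely generated subgroup of $N$ contains only finitely many of the free generators $b_c$, so the stabiliser is not finitely generated.

\subsection*{Complete bases}
To prove Theorem~\ref{thm:complete} we replace the multiplicative group by an elliptic curve, and the Legendre family by a family with finite local monodromy.

\begin{lemma}\label{lem:shimura}
There are a lattice $L\subset\C$, a point $\xi\in\C\setminus L$, and an abelian scheme $\mathcal A$ over $Y=(\C/L)\setminus\{0,\xi\}$ whose monodromy representation $\rho'$ on $H^1$ has the following properties:
\begin{enumerate}
\item\label{s1} the loops around the two punctures have images of finite order;
\item\label{s2} the kernel of $\rho'$ is contained in the normal closure $M$ of the squares of these two loops.
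\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal O$ be a maximal order in the quaternion algebra over $\Q$ of discriminant $14$, and let $\mathcal O^1$ be its group of units of norm one. The group $\Delta=\mathcal O^1/\{\pm1\}$ is a cocompact Fuchsian group of signature $(1;2,2)$; see \cite{VoightCurves}. Thus $\HH/\Delta$ is a complex torus with two cone points of order two. Let $Y$ be the complement of these points, so that $\pi_1(Y)/M=\Delta$.

The abelian surfaces with multiplication by $\mathcal O$ give an $\mathcal O^1$-equivariant polarised variation of Hodge structure of weight one on $\HH$, and $\mathcal O^1$ acts faithfully on its underlying lattice \cite[Chapter 43]{Voight}. Since $\pi_1(Y)$ is free, the map $\pi_1(Y)\to\Delta$ lifts to $\mathcal O^1$. We obtain a polarised integral variation of type $\{(1,0),(0,1)\}$ on $Y$. On a smooth algebraic base, every such variation is the first cohomology of an abelian scheme \cite[4.4.3]{HodgeII}. The two puncture loops have images of order four, and the kernel of the lift lies in $M$.
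\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Take the system of Proposition~\ref{prop:system} for a non-recursive set $S$. Below, $P$ and $Q$ range over the progressions of this system, including $P_0$, and $K$ is a common multiple of their moduli.

\emph{The family.} Choose a basis of $L$. One of the two coordinates of $\xi$ is not an integer, so the real line spanned by the other basis vector misses $\xi+L$. After rescaling, we may assume that this basis vector is $1$. Put $\Omega=L\cup(\xi+L)$. Then there is $\varepsilon>0$ such that the strip $W=\{z\mid|\operatorname{Im}z|<\varepsilon\}$ satisfies $W\cap\Omega=\Z$. Put
\[\Omega'=\Omega\cup\bigcup_P\alpha_P^{-1}(\Omega),\qquad B=(\C\setminus\Omega')/KL.\]
The set $\Omega'$ is a finite union of cosets of $KL$, so $B$ is an algebraic curve. Each $\alpha_P$ maps $W$ into $W$, so $W\cap\Omega'=\Z$. Each $\alpha_P$ induces a morphism $\varphi_P\colon B\to Y$, which extends to an unramified map $\C/KL\to\C/L$.

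Choose a base point $z_0\in W\cap\HH$, and use its images as base points of $B$ and $Y$. Define loops $b_n$ in $W\setminus\Z$ as before, and regard them as elements of both $\pi_1(B)$ and $\pi_1(Y)$. Let $\theta_P\colon\pi_1(B)\to\pi_1(Y)$ be induced by $\varphi_P$ and the segment from $z_0$ to $\alpha_P(z_0)$. The proof of Lemma~\ref{lem:theta}, carried out inside $W$, shows that $\theta_P(b_c)$ is given by the same formula as before.

Let $\mathcal B\to B$ be the product of the pull-backs $\varphi_P^*\mathcal A$ and a constant factor, equal to the fibre of $\mathcal A$ over the base point. Let $\Lambda'$ be the first integral cohomology of that fibre. The polarisation embeds $\Lambda'\otimes\Lambda'$ in $\End(\Lambda'\otimes\Q)$ so that~\eqref{eq:tensor} holds for monodromy matrices, and the image contains $m\End(\Lambda')$ for some $m\geq1$. Define classes $v$ and $w(b_n)$ in the second cohomology of the fibre of $\mathcal B$ as before, using $mI$ and $m\rho'(b_n)$ as components. Monodromy now preserves every factor. So for $\gamma\in\pi_1(B)$ we have $\gamma v=w(b_n)$ if and only if
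\begin{equation}\label{eq:complete}
\rho'(\theta_{P_0}(\gamma))=\rho'(b_n)\qquad\text{and}\qquad\rho'(\theta_P(\gamma))=\rho'(\theta_Q(\gamma))\ \text{ for every rule }\{P,Q\}.
\end{equation}

\emph{Its orbits.} If the system accepts $n$, the loop~\eqref{eq:gamma} satisfies~\eqref{eq:complete}. Conversely, suppose that $\gamma$ satisfies~\eqref{eq:complete}. By Lemma~\ref{lem:shimura}(\ref{s2}), the equations~\eqref{eq:loop} hold modulo $M$. The group $M$ is generated by loops that lift to closed loops in $\C\setminus\Omega$ with even winding number about every point of $\Omega$. Since $b_n$ lifts to a closed loop, so does $\theta_{P_0}(\gamma)$. Hence the lift $\tilde\gamma$ of $\gamma$ to $\C\setminus\Omega'$ starting at $z_0$ is closed.

For $c\in\Z$, let $f(c)\in\Z_2$ be the winding number of $\tilde\gamma$ about $c$, reduced modulo two. This function has finite support. The lift of $\theta_P(\gamma)$ has the same winding number about an integer $l$ as $\tilde\gamma$ has about $P(l)$. As~\eqref{eq:loop} holds modulo $M$, we get $f\circ P_0=\delta_n$ and $f\circ P=f\circ Q$ for every rule. By Lemma~\ref{lem:functions}, the system accepts $n$. Thus the monodromy group $\Gamma$ of $\mathcal B$ has undecidable orbit problem.

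\emph{Completing the base.} The local monodromies of $\mathcal B$ at the punctures of $B$ have finite order, by Lemma~\ref{lem:shimura}(\ref{s1}). Let $B'\to B$ be a connected finite \'etale covering over which the monodromy on $H^1$ is trivial modulo $3$. An integer matrix of finite order that is congruent to the identity modulo $3$ is the identity. So the local monodromies at the punctures of $B'$ are trivial. By the criterion of N\'eron, Ogg and Shafarevich \cite[Theorem 1]{ST}, the pull-back of $\mathcal B$ extends to an abelian scheme over the smooth completion of $B'$.

The monodromy group $\Gamma'$ of this scheme has finite index in $\Gamma$, say $\Gamma=\bigcup_{j=1}^h\Gamma'g_j$. We have $w\in\Gamma v$ if and only if $w\in\Gamma'g_jv$ for some $j$. An algorithm for the orbit problem of $\Gamma'$ would therefore give one for $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
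Let $K$ be large enough for the orbit problem of $\Gamma_K$ to be undecidable, and let $g$ be the relative dimension of $A_K$.

(\ref{cor-ode}) Consider the de Rham cohomology $H^{2g-2}_{\mathrm{dR}}$ of the generic fibre of $A_K$, with its Gauss--Manin connection over $\Q(x)$. By the cyclic vector lemma \cite[II.1.3]{DelEq}, it is spanned by one class $\omega$ and its derivatives. Let $\mathcal L$ be the minimal operator annihilating $\omega$; its order is the rank of $V_K$. Extend $u\in V_K\otimes\C$ to a flat section near $1/2$, and put
\[y_u(x)=\int_{A_{K,x}}u\wedge\omega.\]
This is a meromorphic germ at $1/2$ with $\mathcal Ly_u=0$. If $y_u=0$, then $u$ pairs trivially with $\omega$ and all its derivatives, so $u=0$ by Poincar\'e duality. Hence a basis of $V_K$ gives a basis $y_1,\dots,y_R$ of the solutions. The germs obtained from $y_v$ by continuation along loops are the $y_{\gamma v}$ with $\gamma\in F$. So $y_w$ is a continuation of $y_v$ if and only if $w\in\Gamma_Kv$.

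(\ref{cor-surf}) Embed the generic fibre of $A_K$ in projective space, and intersect it with $g-2$ general hyperplanes. By Bertini's theorem, this gives a smooth projective family of surfaces $X_x\subseteq A_{K,x}$ over a non-empty Zariski open set $U'\subseteq U$. By the Lefschetz hyperplane theorem, the restriction $H^2(A_{K,x};\Z)\to H^2(X_x;\Z)$ is injective. It commutes with monodromy, and $\pi_1(U')\to\pi_1(U)$ is surjective. So the orbit problem for $\Gamma_K$ reduces to that of the family of surfaces.

(\ref{cor-local}) The image of an orbit in the finite group $V_K/mV_K$ is computable. If no such pair $v,w$ existed, we could decide the orbit problem by searching in parallel for $\gamma\in F$ with $\gamma v=w$ and for $m$ with $w\notin\Gamma_Kv+mV_K$.
\end{proof}

\section{Conclusion}

The orbit problem is undecidable for geometric monodromy groups, even when the base is $\mathbb P^1\setminus\{0,1,\infty\}$ and the fibres are products of elliptic curves, and also when the base is complete. So the theorem of Grunewald and Segal has no analogue for the class of all such groups.

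Our method does not settle two related questions: whether membership in a geometric monodromy group can be undecidable, and whether there is an algorithm that decides if a given family has thin monodromy. By Remark~\ref{rmk:free}, the groups $\Gamma_K$ have decidable membership problem, so other examples would be needed.

We also used the second cohomology in an essential way, in order to compare two elliptic factors. It would be interesting to know whether the orbit problem can be undecidable on $H^1$ of a family of curves, or for an irreducible monodromy representation such as that of a hypergeometric equation.

\end{document}
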